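\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}

\newcommand{\R}{\mathbb R}
\newcommand{\Ent}{\mathbf H}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Weighted restriction estimates below the exponent three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be the extension operator of a compact $C^\infty$ surface
$S \subset \R^3$ with strictly positive second fundamental form. We show that
for every $\alpha<2$ there is a $p<3$ such that $E$ maps $L^2(S)$ to
$L^p(\R^3,H\,dx)$ for all weights $H$ of dimension $\alpha$. Using also the
recent proof of the restriction conjecture in $\R^3$, we show that for every
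$\alpha<3$ there is a $p<3$ such that $E$ maps $L^p(S)$ to $L^p(\R^3,H\,dx)$.
Both ranges of $\alpha$ are optimal. It follows that the lower bound
$2\alpha/3$ for the spherical average Fourier decay rate of
$\alpha$-dimensional measures in $\R^3$ can be improved for every
$3/2\le\alpha<2$.
\end{abstract}

\maketitle

\section{Introduction}

Weighted restriction estimates limit how strongly a wave can concentrate on a
set of small dimension. In $\R^3$, polynomial partitioning, multilinear
restriction, and the restriction conjecture itself all lead to the Lebesgue
exponent $3$. This paper goes below that exponent.

Throughout, $S\subset\R^3$ is a compact $C^\infty$ surface whose second
fundamental form is strictly positive, $\sigma$ is its surface measure, and
\[
Ef(x)=\int_S e^{-2\pi i x\cdot\xi}f(\xi)\,d\sigma(\xi).
\]
For a measurable function $H\ge0$ on $\R^3$, put
\[
A_\alpha(H)=\sup_{x_0\in\R^3,\ r\ge1} r^{-\alpha}\int_{B(x_0,r)}H(x)\,dx ,
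\]
and call $H$ a weight of dimension $\alpha$ if $A_\alpha(H)<\infty$. Shayya
\cite{S17} used Guth's polynomial partitioning method \cite{G16} to prove
estimates of the type
\begin{equation}\label{local}
\int_{B(0,R)}|Ef|^pH\,dx\le C_\epsilon R^\epsilon A_\alpha(H)\|f\|_{L^q(S)}^p .
\end{equation}
His main theorem has $p=2(4\alpha+3)/(2\alpha+3)$ for $3/2\le\alpha<5/2$, and
$p=13/4$ for $5/2\le\alpha\le3$. (It is stated with a product of $L^2$ and
$L^\infty$ norms on the right.)

Du, Guth, Ou, Wang, Wilson, and Zhang \cite{DGOWWZ} then obtained
\eqref{local} with $p=3$ and $q=2$ for all $\alpha\le2$. Shayya obtained
$p>\max(2,2\alpha)$ and $q=2$ for $\alpha\le3/2$ in \cite{S21}, and
$p=(4\alpha+1)/(\alpha+1)$ for the paraboloid and $2<\alpha\le3$ in
\cite{S22}. Unweighted estimates imply weighted ones. Here Wang and Wu
\cite{WW} reached $p=q>22/7$, and a recent preprint of OpenAI \cite{OAI}
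proves the full range $p=q>3$. This gives \eqref{local} with $p=q=3$ for
every $\alpha$. As far as we know, no exponent $p<3$ has been obtained for
any $\alpha\ge3/2$, even with $q=\infty$.

We obtain such exponents for all $\alpha<3$, and our estimates are global.
For example, consider the sets
\[
\Omega_1=\{x:|x_3|\le|(x_1,x_2)|^{-1/2}\},\qquad \Omega_2=\{x:|x_3|\le1\},
\]
for which \cite{S17} gives the exponents $3$ and $22/7$. Our results provide
a $p<3$ with
\[
\|Ef\|_{L^p(\Omega_1)}\le C\|f\|_{L^2(S)},\qquad
\|Ef\|_{L^p(\Omega_2)}\le C\|f\|_{L^p(S)} .
\]
They also give new decay estimates for Fourier transforms of measures, which
are stated in Corollary \ref{decay}.

\subsection{The main theorem}

\begin{thm}\label{main}
Let $S$ be as above.

{\rm (i)} Suppose $0<\alpha<2$. Then there are $p=p(\alpha,S)<3$ and
$C=C(\alpha,S)$ such that
\[
\int_{\R^3}|Ef(x)|^pH(x)\,dx\le C A_\alpha(H)\|f\|_{L^2(S)}^p
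\]
for all $f\in L^2(S)$ and all weights $H$ of dimension $\alpha$.

{\rm (ii)} Suppose $0<\alpha<3$. Then there are $p=p(\alpha,S)<3$ and
$C=C(\alpha,S)$ such that
\[
\int_{\R^3}|Ef(x)|^pH(x)\,dx\le C A_\alpha(H)\|f\|_{L^p(S)}^p
\]
for all $f\in L^p(S)$ and all weights $H$ of dimension $\alpha$.
\end{thm}

The proof of part (i) relies only on published results. The proof of part
(ii) also uses the main theorem of the preprint \cite{OAI}, quoted as Theorem
\ref{restr} below.

Neither range of $\alpha$ can be enlarged. Part (ii) fails at $\alpha=3$,
because for smooth $f$ the function $Ef$ generally decays only like
$|x|^{-1}$ in an open cone. To see that part (i) fails at $\alpha=2$, let $f$
be the indicator of a cap of radius $\rho$. Let $H$ be the indicator of the
unit neighborhood of a plane through $0$ that contains the normal at the
center of the cap. The estimate then reads $\rho^{2p-3}\lesssim\rho^p$, which
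forces $p\ge3$.

Since $\|Ef\|_\infty\lesssim\|f\|_{L^2(S)}$, part (i) contains the estimates
of \cite[Theorem 1.1]{S17} and the three-dimensional estimate of
\cite{DGOWWZ} for $\alpha<2$. For $\alpha\ge2$, part (ii) has a smaller $p$
than the results of \cite{S17,DGOWWZ,S22}, but it does not recover their
ranges of $q$. The gain $3-p$ comes from a compactness argument. We do not
obtain a numerical value for it, and the optimal $p$ remains unknown.

\subsection{Methodology}

Suppose that $\|f\|_q=1$ and that $|Ef|$ is about $N^{-1/3}$ on an
$\alpha$-dimensional set $X$ of $N$ points. We must show that this is
impossible for large $N$. There are four steps.

Step one gains a power of $\theta$ when the directions that contribute near
each point lie within an angle $\theta$ of a plane (Proposition
\ref{strips}). For $q=3$ this follows from C\'ordoba's $L^4$ argument, used as
in \cite{BG}, and from \cite{OAI}. For $q=2$ we follow the polynomial
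partitioning argument of \cite{G16,DGL,DGOWWZ}, stopping it at the scale
$\theta^{-2}$.

Step two combines this gain with the broad--narrow method of \cite{BG} and the
trilinear estimate of \cite{BCT}. It shows that near most points of $X$ a
large amount of energy travels in directions that do not concentrate near any
plane (Proposition \ref{broad}).

Step three follows this energy from small cubes to large ones. A
Loomis--Whitney inequality at each scale recovers exactly the exponent $3$.
This is an entropy version of Guth's proof of the multilinear Kakeya
inequality \cite{G15}.

Step four finds scales at which the Loomis--Whitney inequality can be
improved. Where $X$ has local dimension strictly between $0$ and $3$, we use
He's extension \cite{He} of Bourgain's projection theorem \cite{Bo}. If there
are no such scales, then the hypothesis $\alpha<3$ forces a range of scales in
which $X$ is sparse, and there a bush argument suffices.

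Linearizing a projection problem scale by scale with entropy is an idea of
Hochman and Shmerkin \cite{HS}, and Shmerkin \cite{Shm} combined it with
Bourgain's theorem. According to the survey \cite{Xie}, OpenAI's work on the
Kakeya problem also uses information bounds to apply projection theorems to
dependent events. The closest results to ours are in the plane. There Wu
\cite{Wu} and Cao, Guo, Li, and Wang \cite{CGLW} improved weighted estimates
by means of Furstenberg set bounds, following \cite{WW}.

\subsection{Notation}

We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if also $B\lesssim A$.
Constants may depend on $S$, $\alpha$, and the small parameters in use. The
constant in an exponent $O(\delta)$ does not depend on $\delta$. A dyadic
number is a power of $2$. An $r$-cube is a half-open dyadic cube of side $r$
in $\R^3$, and an $r$-square is the same in $\R^2$. The center of a square
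$\tau$ is $\omega_\tau$, and $f_\tau=f1_\tau$. We fix smooth bumps
$\chi_\tau$, all translated dilates of one function, that equal $1$ on $\tau$
and are supported in the concentric square $2\tau$. The spectrum of a function
is the support of its Fourier transform. We write $|X|$ for the cardinality of
a finite set.

\section{Applications in geometric measure theory}

Let $\mu$ be a positive measure on the unit ball of $\R^3$ with
$\mu(B(x,r))\le C_\mu r^\alpha$ for all $x$ and $r>0$. Let $\beta_3(\alpha)$
be the supremum of the $\beta$ such that
\[
\int_{\mathbb S^2}|\widehat\mu(R\xi)|^2d\sigma(\xi)=O(R^{-\beta})
\]
for all such $\mu$. Mattila \cite{Ma} proved that
$\beta_3(\alpha)\ge\min(\alpha,1)$. For $\alpha\ge3/2$, the best bound we know
of is $\beta_3(\alpha)\ge2\alpha/3$. It is due to \cite{DGOWWZ} for
$\alpha\le2$ and to Du and Zhang \cite{DZ} for $\alpha>2$.

\begin{coro}\label{decay}
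There is a number $c=c(\alpha,S)>0$ such that the following hold for all
$R\ge1$ and all $\mu$ as above.

{\rm (i)} If $0<\alpha<2$, then
$\|\widehat\mu(R\,\cdot)\|_{L^2(S)}\lesssim C_\mu R^{-\alpha/3-c}$. In
particular, $\beta_3(\alpha)>2\alpha/3$.

{\rm (ii)} If $0<\alpha<3$, then
$\|\widehat\mu(R\,\cdot)\|_{L^{3/2}(S)}\lesssim C_\mu R^{-\alpha/3-c}$.
\end{coro}

For the paraboloid and $2\le\alpha<3$, Du \cite{Du} showed that the exponent
$\alpha/3$ is optimal for the $L^2$ norm. So part (i) does not extend to that
range, while part (ii) shows that the $L^{3/2}$ and $L^1$ norms decay faster
there.

\begin{proof}
Choose a Schwartz function $\psi$ such that $Ef=Ef*\psi$ for all $f$, and let
$H(y)=R^\alpha\int|\psi(Rx-y)|\,d\mu(x)$. Then $A_\alpha(H)\lesssim C_\mu$.
By H\"older's inequality and Theorem \ref{main},
\[
\int|Ef(Rx)|^pd\mu(x)\lesssim R^{-\alpha}\int|Ef|^pH\,dy
\lesssim C_\mu R^{-\alpha}\|f\|_{L^q(S)}^p ,
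\]
where $q=2$ in case (i) and $q=3$ in case (ii). Since $\mu$ has mass at most
$C_\mu$, we get
$|\int\widehat\mu(R\xi)f(\xi)\,d\sigma|\lesssim C_\mu R^{-\alpha/p}\|f\|_{L^q(S)}$.
The corollary follows by duality.
\end{proof}

\section{Preliminaries}

We cut $S$ into finitely many small pieces and apply rigid motions. We extend
each graphing function by cutting off its difference from its quadratic Taylor
polynomial. We may therefore assume from now on that
\[
Ef(x)=\int_{\R^2}e^{2\pi i(x'\cdot\omega+x_3h(\omega))}f(\omega)\,d\omega,
\qquad x=(x',x_3),
\]
where $h\in C^\infty(\R^2)$ has uniformly positive definite Hessian and bounded
derivatives of each order $\ge2$. Unless we say otherwise, $f$ is supported in
$[0,1)^2$, so that $\|Ef\|_\infty\le\|f\|_2\le\|f\|_3$. We fix one of the two
settings
\[
q=2,\quad 0<\alpha<2\qquad\text{or}\qquad q=3,\quad 0<\alpha<3 .
\]

A finite set $X\subset\R^3$ is an \emph{$\alpha$-set} if
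$|X\cap B|\le r^\alpha$ for every $r$-cube $B$ with $r\ge1$. Theorem
\ref{main} will be deduced from the following statement.

\begin{thm}\label{discrete}
There are $c,C>0$ such that
$\min_{x\in X}|Ef(x)|\le C|X|^{-1/3-c}\|f\|_q$ for all $f$ and all non-empty
$\alpha$-sets $X$.
\end{thm}

Let $v(\omega)=(-\nabla h(\omega),1)$. A \emph{$\theta$-strip} is a set
\[
\Sigma=\{\omega:|e\cdot\nabla h(\omega)-b|\le\theta\},
\qquad e\in\mathbb S^1,\ b\in\R .
\]
In a bounded region, the $\omega$ for which $v(\omega)$ makes an angle at most
$\theta$ with a given plane lie in an $O(\theta)$-strip.

For $1\le a\le\ell$, an \emph{$(a,\ell)$-box} with direction $v=v(\omega_0)$,
$|\omega_0|\lesssim1$, is a translate of
\[
\{(y,0)+tv: y\in[-a/2,a/2)^2,\ t\in[-\ell/2,\ell/2)\}.
\]
Such boxes tile $\R^3$, and each contains $O(a^{\alpha-1}\ell)$ points of an
$\alpha$-set. To a box $\Lambda$ we attach, by an affine change of variables,
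a Schwartz function $\psi_\Lambda$ with $|\psi_\Lambda|\ge1$ on $3\Lambda$ and
with spectrum in $\{\eta:|\eta'|\lesssim1/a,\ |\eta\cdot v|\lesssim1/\ell\}$.

The next lemma reduces questions about a strip to questions about a planar
curve.

\begin{lemma}\label{shadow}
Let $\Sigma$ be the strip above. Use orthonormal coordinates $\omega=(s,t)$
with $t=e\cdot\omega$, and let $P\xi=(\xi_1,\xi_3-b\xi_2)$. There are functions
$t(s)$ and $\gamma(s)$, with $|t'|\lesssim1$, $\gamma''\sim1$, and
$|\gamma'''|\lesssim1$, that have the following properties.

{\rm (i)} We have $|t-t(s)|\lesssim\theta$ on $\Sigma$.

{\rm (ii)} Let $g$ be supported in
$\Sigma\cap\{|\omega-\omega_0|\lesssim\phi\}$, and let $I$ be the projection
of its support to the $s$-axis. Let $\Lambda$ be an $(a,\ell)$-box with
direction $v(\omega_0)$, where $\theta+1/a\lesssim\phi$. Then, for each $x_0$,
the function $z\mapsto(\psi_\Lambda Eg)(x_0+P^{\mathsf T}z)$ on $\R^2$ has
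spectrum in
\[
\{(s,y):\dist(s,I)\lesssim1/a,\ |y-\gamma(s)|\lesssim\theta^2+\phi/a+1/\ell\}.
\]
\end{lemma}

\begin{proof}
Define $t(s)$ by $\partial_th(s,t(s))=b$, and let $\gamma(s)=h(s,t(s))-bt(s)$.
Then $\gamma''=\det\nabla^2h/\partial_t^2h$ and
$\nabla h(s,t(s))=(\gamma'(s),b)$. Part (i) holds because
$\partial_t^2h\sim1$. By Taylor's theorem,
$h(s,t)-bt=\gamma(s)+O(\theta^2)$ on $\Sigma$.

The spectrum in (ii) consists of points $P((\omega,h(\omega))+\eta)$, with
$\omega=(s,t)$ in the support of $g$ and $\eta$ in the spectrum of
$\psi_\Lambda$. For these,
\[
\eta_3-b\eta_2-\gamma'(s)\eta_1=\eta\cdot v(s,t(s))=O(1/\ell+\phi/a).
\]
So the point is $(s+\eta_1,\ \gamma(s+\eta_1)+O(\theta^2+\phi/a+1/\ell))$.
\end{proof}

We also need a standard form of the broad--narrow decomposition of \cite{BG}.

\begin{lemma}\label{pairs}
Let $\epsilon>0$. Let $z_\vartheta$ be complex numbers indexed by the
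$\rho$-squares in a fixed bounded region, $\rho\le1$, and put
$z_\tau=\sum_{\vartheta\subset\tau}z_\vartheta$. Then
\[
\Big|\sum_\vartheta z_\vartheta\Big|\lesssim
\rho^{-\epsilon}\max_{(\tau,\tau')}\min(|z_\tau|,|z_{\tau'}|).
\]
The maximum is over the \emph{admissible pairs}: either $\tau=\tau'$ is a
$\rho$-square, or $\tau,\tau'$ are $\phi$-squares with $\rho\le\phi\le1$ and
$\phi\le\dist(\tau,\tau')\le C_\epsilon\phi$.
\end{lemma}

\begin{proof}
Fix a large dyadic $M$. Split a square $\tau$ into $M^2$ children (fewer at
the last step), and let $\tau_*$ be a child with the largest $|z_{\tau_*}|$.
If some child $\tau'$ not touching $\tau_*$ has
$|z_{\tau'}|\ge M^{-2}|z_{\tau_*}|$, then
$|z_\tau|\le M^4\min(|z_{\tau_*}|,|z_{\tau'}|)$, and we stop. Otherwise
$|z_\tau|\le10|z_{\tau_*}|$, and we repeat with $\tau_*$. Starting from a unit
square, we lose at most $10^{1+\log_M(1/\rho)}M^4\lesssim\rho^{-\epsilon}$ if
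$M$ is large enough.
\end{proof}

\section{Estimates on strips}

\begin{prop}\label{strips}
There are $\nu\in(0,1)$ and an integer $C_0\ge2$, depending only on $\alpha$
and $q$, with the following property. Let $1\le K\le N$ with $K$ dyadic. To
each $K^{C_0}$-cube $B$ assign a set $A_B\subset[0,1)^2$ that is a union of
$K^{-1}$-squares, all of which meet one $K^{-1}$-strip. The strip may depend
on $B$. Write $B(x)$ for the cube that contains $x$. Then
\[
\Big(\sum_{x\in X}|E(f1_{A_{B(x)}})(x)|^3\Big)^{1/3}
\le C_\epsilon N^\epsilon K^{-2\nu}\|f\|_q
\]
for every $\epsilon>0$ and every $\alpha$-set $X$ with $|X|\le N$.
\end{prop}

We treat $q=3$ here and $q=2$ in the next section. The following theorem is
used only in the case $q=3$.

\begin{alphthm}[{\cite[Theorem 1.1]{OAI}}]\label{restr}
For every compact smooth surface in $\R^3$ with definite second fundamental
form, possibly with boundary, and every $3<p<\infty$, the extension operator is
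bounded from $L^p$ of the surface to $L^p(\R^3)$.
\end{alphthm}

\begin{proof}[Proof of Proposition \ref{strips} for $q=3$]
We take $C_0=2$ and $\nu=(3-\alpha)/24$. Let $\vartheta$ run over the
$K^{-1}$-squares, and put
\[
G=\Big(\sum_\vartheta|Ef_\vartheta|^2\Big)^{1/2},\qquad
G_\tau=\Big(\sum_{\vartheta\subset\tau}|Ef_\vartheta|^2\Big)^{1/2}.
\]
Interpolating Theorem \ref{restr} with the $L^1\to L^\infty$ bound gives
$\|Ef\|_p\lesssim\|f\|_3$ for all $p>3$. Khintchine's inequality then gives
$\|G\|_p\lesssim\|f\|_3$.

Fix $B$, and let $u_\tau=E(f_\tau1_{A_B})$. Let $(\tau,\tau')$ be an
admissible pair of $\phi$-squares, with $\rho=1/K$. Tile $\R^3$ by
$(K,K/\phi)$-boxes $\Lambda$ with direction $v(\omega_\tau)$. We claim that
the functions
\[
\psi_\Lambda^2\,Ef_\vartheta\,Ef_{\vartheta'},\qquad
\vartheta\subset\tau\cap A_B,\quad\vartheta'\subset\tau'\cap A_B,
\]
are almost orthogonal in $L^2$. If $\phi\lesssim1/K$, there are only $O(1)$ of
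them. Otherwise we use the planes of Lemma \ref{shadow}. A point in the
spectrum of such a product has the form
\[
(s+s',\ \gamma(s)+\gamma(s')+O(\phi/K)),
\]
where $s,s'$ are within $O(1/K)$ of the first coordinates of
$\omega_\vartheta,\omega_{\vartheta'}$. By Lemma \ref{shadow}(i),
$|s-s'|\sim\phi$. Since $\gamma''\sim1$, the point determines $\{s,s'\}$ up to
$O(1/K)$. It therefore determines $(\vartheta,\vartheta')$ up to $O(1)$
choices, which proves the claim.

The spectra of $\psi_\Lambda Ef_\vartheta$ and $\psi_\Lambda Ef_{\vartheta'}$
have measure $O(|\Lambda|^{-1})$, where $|\Lambda|$ is the volume of
$\Lambda$. So the inequalities of Bernstein and H\"older give
\begin{align*}
\int|\psi_\Lambda^2u_\tau u_{\tau'}|^2
&\lesssim|\Lambda|^{-1}\int|\psi_\Lambda|^2G_\tau^2\int|\psi_\Lambda|^2G_{\tau'}^2\\
&\lesssim|\Lambda|^{-1/3}\Big(\int|\psi_\Lambda|^2(G_\tau^3+G_{\tau'}^3)\Big)^{4/3}.
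\end{align*}
The function $\psi_\Lambda^2u_\tau u_{\tau'}$ has spectrum in a bounded set,
so its $\ell^2(X)$ norm is controlled by its $L^2$ norm. Also
$|X\cap\Lambda|\lesssim K^{\alpha-3}|\Lambda|$. By H\"older's inequality,
\[
\sum_{x\in X\cap\Lambda}|u_\tau u_{\tau'}(x)|^{3/2}
\lesssim K^{-(3-\alpha)/4}\int|\psi_\Lambda|^2(G_\tau^3+G_{\tau'}^3).
\]
We sum over the $\Lambda$ that meet $B$ and over all admissible pairs. At each
scale $\sum_\tau G_\tau^3\le G^3$. Lemma \ref{pairs} therefore yields
\[
\sum_{x\in X\cap B}|E(f1_{A_B})(x)|^3\lesssim K^{\epsilon-6\nu}\int G^3w_B,
\qquad w_B(x)=\Big(1+\frac{\dist(x,B)}{K^2}\Big)^{-10}.
\]
Let $w$ be the sum of the $w_B$ over the cubes that meet $X$. Then
$w\lesssim1$ and $\int w\lesssim N^7$. Hence
$\int G^3w\lesssim N^{7(p-3)/p}\|f\|_3^3$, and we take $p$ close to $3$.
\end{proof}

\section{Polynomial partitioning and the case $q=2$}

In this section $\alpha<2$, $\nu=(2-\alpha)/12$, and $C_0\ge2+2/\nu$.

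\subsection{Wave packets}

Let $\delta>0$ be small, let $r$ be large, and let $\mathcal B$ be a ball of
radius $r$. Suppose $f$ is supported in $[-1,2]^2$ and $\|f\|_2\le1$. A
quantity is \emph{negligible} if it is $O_M(r^{-M})$ for every $M$.

The wave packet decomposition (\cite[Section 2]{G16}, \cite[Section 3]{G18})
provides $O(r^2)$ tubes $T$ of radius $r^{1/2+\delta}$ and functions $f_T$.
The tube $T$ has direction $v(\omega_T)$, where $\omega_T$ belongs to a
lattice of spacing $\sim r^{-1/2}$. Tubes with the same $\omega_T$ have
bounded overlap. The function $f_T$ is supported within $O(r^{-1/2})$ of
$\omega_T$. For every set $\mathbb W$ of tubes,
\[
\Big\|\sum_{T\in\mathbb W}f_T\Big\|_2^2\lesssim\sum_{T\in\mathbb W}\|f_T\|_2^2,
\qquad \sum_T\|f_T\|_2^2\lesssim1 .
\]
Finally, suppose that
\begin{equation}\label{symbol}
|\partial^\beta\chi|\lesssim_\beta r^{|\beta|/2}\quad\text{for all }\beta .
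\end{equation}
Then $E(\chi f)-\sum_TE(\chi f_T)$ is negligible on $\mathcal B$, and
$E(\chi f_T)$ is negligible on $10\mathcal B\setminus T$. This is usually
stated for $\chi=1$. A factor satisfying \eqref{symbol} is absorbed by the
smooth frequency cutoff in the definition of $f_T$.

\subsection{The tangential estimate}

The next lemma is a linear version of the bilinear tangential estimate of
\cite{DGOWWZ}, which was stated for the paraboloid. Its proof uses a weighted
form of refined decoupling; compare \cite{DGL,GIOW,DORZ,CIW}.

\begin{alphthm}[Bourgain--Demeter \cite{BD}]\label{dec}
Suppose $\gamma''\sim1$ and $|\gamma'''|\lesssim1$. Let $I_l$ be boundedly
overlapping intervals of length $\sim\rho$ in a bounded set. If $F_l$ has
spectrum in $\{(s,y):s\in I_l,\ |y-\gamma(s)|\lesssim\rho^2\}$, then
$\|\sum_lF_l\|_{L^6(\R^2)}^2\le C_\epsilon\rho^{-\epsilon}\sum_l\|F_l\|_{L^6(\R^2)}^2$.
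\end{alphthm}

\begin{lemma}\label{tangent}
Let $X\subset\mathcal B$ be an $\alpha$-set, let $\chi$ satisfy
\eqref{symbol}, and let $\mathbb W$ be a set of tubes. Suppose that for each
$x\in X$ the set $\{\omega_T:T\in\mathbb W,\ x\in2T\}$ lies in an
$r^{-1/2+3\delta}$-strip. Then
\[
\Big\|\sum_{T\in\mathbb W}E(\chi f_T)\Big\|_{\ell^3(X)}\lesssim r^{O(\delta)-\nu}.
\]
\end{lemma}

\begin{proof}
Choose dyadic numbers $L\sim r^\delta$ and $\rho\sim r^{-1/2+4\delta}$. For a
square $\tau$ of side at least $\rho$, let $\mathbb W_\tau$ be the set of
$T\in\mathbb W$ with $\omega_T\in\tau$, and put
\[
u_\tau=\sum_{T\in\mathbb W_\tau}E(\chi f_T),\qquad
m_\tau=r^{-100}+\sum_{T\in\mathbb W_\tau}\|f_T\|_2^2 .
\]
The term $r^{-100}$ absorbs all negligible errors, which we omit.

Let $\tau_0$ be a $\phi_0$-square with $\rho\le\phi_0\le1$. Suppose that
$Y\subset X$, $\mu\ge1$, and $|Y\cap2T|\le\mu$ for all
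$T\in\mathbb W_{\tau_0}$. We first show that
\begin{equation}\label{wdec}
\sum_{x\in Y}|u_{\tau_0}(x)|^2\lesssim
r^{O(\delta)-1/3}\phi_0^{(3-\alpha)/3}\mu^{2/3}m_{\tau_0}.
\end{equation}
For each $\phi$-square $\tau\subset\tau_0$, tile $\R^3$ by
$(L^2/\phi,L^2/\phi^2)$-boxes $\Lambda$ with direction $v(\omega_\tau)$. Define
\[
U(\phi)=\sum_\tau\sum_\Lambda|Y\cap3\Lambda|^{2/3}\|u_\tau\|_{L^6(3\Lambda)}^2,
\qquad\rho\le\phi\le\phi_0 .
\]
Put $\Lambda^*=r^{\delta^2}\Lambda$. If $3\Lambda$ meets $Y$, then
$\Lambda^*\subset10\mathcal B$, and every $T\in\mathbb W_\tau$ that meets
$\Lambda^*$ satisfies $\Lambda^*\subset2T$.

The function $u_{\tau_0}$ has spectrum in a ball of radius $O(\phi_0)$, and a
ball of radius $1/\phi_0$ contains $O(\phi_0^{-\alpha})$ points of $Y$. Hence
$\sum_{Y\cap\Lambda}|u_{\tau_0}|^6\lesssim\phi_0^{3-\alpha}\int_{3\Lambda}|u_{\tau_0}|^6$.
By H\"older's inequality, the left side of \eqref{wdec} is
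$\lesssim\phi_0^{(3-\alpha)/3}U(\phi_0)$.

Next suppose that $\phi\ge L\rho$, and consider a box $\Lambda$ for $\tau$
such that $3\Lambda$ meets $Y$. By hypothesis, the packets of
$\mathbb W_\tau$ whose tubes meet $\Lambda^*$ are supported in a single
$O(\phi/L)$-strip. Group them according to the $(\phi/L)$-square
$\tau'\subset\tau$ that contains $\omega_T$, and multiply by $\psi_\Lambda$.
By Lemma \ref{shadow}, Theorem \ref{dec} applies at scale $\phi/L$ on each of
a family of parallel planes. Integrating over the planes with Minkowski's
inequality, we get
\[
\|u_\tau\|_{L^6(3\Lambda)}^2\lesssim
r^{\delta^2}\sum_{\tau'\subset\tau}\|u_{\tau'}\|_{L^6(\Lambda^*)}^2 .
\]
Fix $\tau'$ and a box $\Lambda'$ of its tiling. If the center of $\Lambda$
lies in $\Lambda'$, then $\Lambda^*\subset3\Lambda'$. The boxes $\Lambda^*$
overlap $O(r^{3\delta^2})$ times. Summing over these $\Lambda$ with H\"older's
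inequality gives
\[
\sum_\Lambda|Y\cap3\Lambda|^{2/3}\|u_{\tau'}\|_{L^6(\Lambda^*)}^2
\lesssim r^{\delta^2}|Y\cap3\Lambda'|^{2/3}\|u_{\tau'}\|_{L^6(3\Lambda')}^2 .
\]
Thus $U(\phi)\lesssim r^{2\delta^2}U(\phi/L)$.

After at most $1/\delta$ steps we reach $\rho\le\phi<L\rho$. Now each relevant
box $3\Lambda$ has volume $O(r^2)$ and meets $r^{O(\delta)}$ tubes of
$\mathbb W_\tau$. Each tube meets $r^{O(\delta)}$ of these boxes, and
$|Y\cap3\Lambda|\le\mu$ for each of them. Since
$|E(\chi f_T)|\lesssim r^{-1/2}\|f_T\|_2$, we obtain
$U(\phi)\lesssim r^{O(\delta)+2/3-1}\mu^{2/3}m_{\tau_0}$. This proves
\eqref{wdec}.

Now let $(\tau,\tau')$ be an admissible pair of $\phi$-squares, as in Lemma
\ref{pairs} with $\epsilon=\delta$. Let $Y\subset X$ be any non-empty set, and
put $\mu=(|Y|r^{\alpha/2}/\phi)^{1/2}$. If $\tau=\tau'$, then $\phi=\rho$, and
every tube satisfies
\[
|Y\cap2T|\lesssim\min(|Y|,r^{(\alpha+1)/2+O(\delta)})\lesssim r^{O(\delta)}\mu .
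\]
If $\tau\ne\tau'$, we repeatedly choose a tube $T\in\mathbb W_\tau$ such that
$2T$ contains more than $\mu$ of the remaining points of $Y$, and we remove
those points. Let $Y_0$ be what is left when no such tube exists. The set
$Y\setminus Y_0$ is covered by at most $|Y|/\mu$ of the tubes $2T$. For
$T'\in\mathbb W_{\tau'}$, the angle between $T$ and $T'$ is $\gtrsim\phi$, so
$|X\cap2T\cap2T'|\lesssim r^{\alpha/2+O(\delta)}/\phi$. It follows that
$|(Y\setminus Y_0)\cap2T'|\lesssim r^{O(\delta)}\mu$. We apply \eqref{wdec} to
$u_\tau$ on $Y_0$ and to $u_{\tau'}$ on $Y\setminus Y_0$. In both cases, since
$\phi^{(2-\alpha)/3}\le1$,
\[
\sum_{x\in Y}\min(|u_\tau(x)|,|u_{\tau'}(x)|)^2
\lesssim r^{O(\delta)-2\nu}|Y|^{1/3}(m_\tau+m_{\tau'}).
\]
So the $k$-th largest value of $\min(|u_\tau|,|u_{\tau'}|)$ on $X$ is
$\lesssim r^{O(\delta)-\nu}k^{-1/3}(m_\tau+m_{\tau'})^{1/2}$. We cube this
and sum over $k\lesssim r^3$ and over the admissible pairs, losing only
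logarithms. Lemma \ref{pairs} finishes the proof.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Proposition \ref{strips} for $q=2$]
Split the $K^{-1}$-squares into four classes by the parities of their
positions. We may assume that $f$ lives on one class. Then
$f1_{A_B}=\chi_Bf$, where $\chi_B$ is the sum of the $\chi_\vartheta$ over the
squares $\vartheta\subset A_B$ of that class. Define
\[
\mathcal Tf(x)=E(\chi_{B(x)}f)(x),\qquad f\in L^2(\R^2).
\]
This depends only on the values of $f$ in $[-1,2]^2$. Let $M(r)$ be the
supremum, over balls $\mathcal B$ of radius $r$, of the norm of
$\mathcal T:L^2\to\ell^3(X\cap\mathcal B)$. We claim that
\begin{equation}\label{Mr}
M(r)\le C_\epsilon(Kr)^\epsilon K^{-2\nu}\qquad(r\ge1).
\end{equation}
Take $\delta$ small compared with $\epsilon$. For $r\ge K^2$, the functions
$\chi_B$ and $\chi_\vartheta$ satisfy \eqref{symbol}. A ball of radius $K^2$
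meets $O(1)$ cubes $B$, and each $\chi_B$ is supported in an $O(1/K)$-strip.
So Lemma \ref{tangent} gives $M(K^2)\lesssim K^{O(\delta)-2\nu}$. (For bounded
$K$ this is trivial.) This proves \eqref{Mr} for $r\le\max(K^2,r_0)$, where
$r_0$ is any fixed constant.

Let $r$ be larger, let $\|f\|_2=1$, and put
$\mathcal S=\sum_{x\in X\cap\mathcal B}|\mathcal Tf(x)|^3$. Spread the mass
$|\mathcal Tf(x)|^3$ evenly over $B(x,1)$. By \cite[Corollary 1.7]{G16}, for
each $D$ there is a product of non-singular polynomials, of degree at most
$D$, whose zero set divides $\R^3$ into cells of mass $O(D^{-3}\mathcal S)$.
As in \cite{Wang}, we add $O(D)$ planes from a generic grid of spacing $r/D$,
and subdivide the cells accordingly. Let $Z$ be the resulting variety and let
$W$ be its $r^{1/2+\delta}$-neighborhood.

\emph{The cellular case.} Suppose that the points outside $W$ contribute at
least $\mathcal S/2$. Let $\mathcal S_i\lesssim D^{-3}\mathcal S$ be the
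contribution of $O_i\setminus W$, where $O_i$ is the $i$-th cell. Let $f_i$ be
the sum of the $f_T$ whose tubes meet $O_i\setminus W$. The core line of such
a tube enters $O_i$, so $\sum_i\|f_i\|_2^2\lesssim D$. Up to negligible errors,
\[
\mathcal S\lesssim\max_i\mathcal S_i^{1/3}\sum_i\mathcal S_i^{2/3}
\lesssim D^{-1}\mathcal S^{1/3}M(2r/D)^2\sum_i\|f_i\|_2^2 .
\]
Hence $\mathcal S^{1/3}\le C_1M(2r/D)$, with $C_1$ independent of $D$.

\emph{The algebraic case.} Otherwise, cover $\mathcal B$ by $O(r^{3\delta})$
boundedly overlapping balls $\mathcal B_j$ of radius $r^{1-\delta}$. A tube
$T$ that meets $W\cap\mathcal B_j$ is tangential in $\mathcal B_j$ if it makes
an angle at most $r^{-1/2+2\delta}$ with $T_zZ$ at every non-singular point
$z\in Z\cap2\mathcal B_j\cap10T$. Otherwise it is transverse in
$\mathcal B_j$.

By \cite[Lemma 3.5]{G16}, each tube is transverse in at most $D^{O(1)}$ of the
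balls. So the transverse packets contribute at most $C_DM(r^{1-\delta})$ to
$\mathcal S^{1/3}$.

Each $x\in W\cap\mathcal B_j$ is within $2r^{1/2+\delta}$ of a non-singular
point of $Z$, and this point lies in $10T$ if $x\in2T$. So the tangential
tubes satisfy the hypothesis of Lemma \ref{tangent} on
$X\cap\mathcal B\cap W\cap\mathcal B_j$. If $r\le K^{C_0}$, then $\mathcal B$
meets $O(1)$ cubes $B$, and we apply the lemma with each $\chi_B$. If
$r>K^{C_0}$, we use $|\mathcal Tg|\le\sum_\vartheta|E(\chi_\vartheta g)|$ and
apply the lemma with each $\chi_\vartheta$. The resulting bounds are
$r^{O(\delta)-\nu}$ and $K^2r^{O(\delta)-\nu}$, respectively. Both are at most
$r^{O(\delta)}K^{-2\nu}$.

Combining the cases, we have
\[
M(r)\le C_1M(2r/D)+C_DM(r^{1-\delta})+C_Dr^{O(\delta)}K^{-2\nu}.
\]
Choose $D$ with $C_1(2/D)^\epsilon\le1/3$, and then $r_0\ge D$ with
$C_Dr_0^{-\delta\epsilon}\le1/3$. Then \eqref{Mr} follows by induction on $r$.

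It remains to remove the ball. Join two points of $X$ if their distance is at
most $N^{10}$. The connected components $X_i$ have diameter at most $N^{11}$.
By stationary phase, the kernel of $\mathcal T\mathcal T^*$ is
$O(K^2|x-y|^{-1})$. So, for any function $g$ on $X$,
\begin{align*}
\|\mathcal T^*g\|_2^2
&\lesssim M(N^{11})^2\sum_i\|g\|_{\ell^{3/2}(X_i)}^2+K^2N^{-10}\|g\|_{\ell^1}^2\\
&\le\big(M(N^{11})^2+N^{-7}\big)\|g\|_{\ell^{3/2}}^2 .
\end{align*}
The proposition follows from \eqref{Mr} and duality.
\end{proof}

\section{Local energies and the broad part}

For an $r$-cube $B$ with center $(c',c_3)$, define
\[
\mathcal E(B,g)=\int_{\R^2}|Eg(y,c_3)|^2\Big(1+\frac{|y-c'|}{r}\Big)^{-4}dy
\le\|g\|_2^2 .
\]
For a square $\vartheta$ we write $\mathcal E(B,\vartheta)=\mathcal E(B,f_\vartheta)$.
Suppose that $B$ lies in a larger cube $B'$. The line through the center of
$B$ with direction $v(\omega_\vartheta)$ meets the horizontal plane through
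the center of $B'$ in one point. We denote by $\pi_\vartheta B$ the $r$-square
of that plane which contains the point. The cube $B'$ will be clear from the
context.

\begin{lemma}\label{energy}
Let $\vartheta$ denote $K^{-1}$-squares, and let $r\ge K$.

{\rm (i)} If $B$ is an $r$-cube and $A$ is a union of squares $\vartheta$, then
$\mathcal E(B,f1_A)\lesssim\sum_{\vartheta\subset A}\mathcal E(B,\vartheta)$.

{\rm (ii)} If $B'$ is an $r'$-cube with $r\le r'\le Kr$, then
\[
\sum_y\ \max\{\mathcal E(B,\vartheta):B\subset B'\text{ an $r$-cube},\
\pi_\vartheta B=y\}\lesssim\mathcal E(B',\vartheta).
\]

{\rm (iii)} If $N\ge2$ and $B_1,\dots,B_m$, $m\le N$, are $r$-cubes at mutual
distance at least $N^3r^2$, then
$\sum_i\mathcal E(B_i,\vartheta)\lesssim\|f_\vartheta\|_2^2$.
\end{lemma}

\begin{proof}
(i) The weight in the definition of $\mathcal E$ is comparable to its
convolution with a normalized non-negative Schwartz function whose spectrum
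lies in the disc of radius $1/r$. For the new weight, only neighboring squares
interact.

(ii) We pass from $Ef_\vartheta$ on a horizontal plane to its values on the
translate of the plane by $tv(\omega_\vartheta)$ through the Fourier multiplier
\[
m(\omega)=\chi_\vartheta(\omega)
e^{2\pi it(h(\omega)-\omega\cdot\nabla h(\omega_\vartheta))}.
\]
If $|t|\le Kr$, then $|\partial^\beta m|\lesssim r^{|\beta|}$ for
$|\beta|\le2$. By Plancherel's theorem and the Leibniz rule, the multiplier
and its adjoint are bounded on $L^2((1+|z-z_0|/r)^4dz)$, uniformly in $z_0$.
By duality the same holds for the reciprocal weight. Thus, if $z_y$ is the
center of $y=\pi_\vartheta B$ and $(c',c_3)$ is the center of $B'$,
\[
\mathcal E(B,\vartheta)\lesssim\int|Ef_\vartheta(z,c_3)|^2(1+|z-z_y|/r)^{-4}dz .
\]
The points $z_y$ are $r$-separated and lie within $O(r')$ of $c'$. So the sum
of these weights is $\lesssim(1+|z-c'|/r')^{-4}$.

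(iii) The region $|y-c'|>Nr$ contributes at most $N^{-4}\|f_\vartheta\|_2^2$
to each term. Fix a smooth cutoff $\chi$ equal to $1$ on $[0,1]^2$. Let $R_ig$
be the restriction of $E(\chi g)$ to the horizontal disc of radius $Nr$ about
the center of $B_i$. Then $\|R_i\|_{L^2\to L^2}\lesssim1$. For $i\ne j$, the
kernel of $R_iR_j^*$ is $O(N^{-3}r^{-2})$, so $\|R_iR_j^*\|\lesssim1/N$.
Schur's test gives $\sum_i\|R_ig\|_2^2\lesssim\|g\|_2^2$.
\end{proof}

\begin{alphthm}[Bennett--Carbery--Tao \cite{BCT}]\label{tri}
Let $g_1,g_2,g_3$ be supported in squares in $[-1,2]^2$ on whose product
$|\det(v(\omega_1),v(\omega_2),v(\omega_3))|\ge d$, where $0<d\le1$. Then, for
every ball $\mathcal B$ of radius $r\ge1$,
\[
\int_{\mathcal B}|Eg_1\,Eg_2\,Eg_3|\le
C_\epsilon d^{-C}r^\epsilon\|g_1\|_2\|g_2\|_2\|g_3\|_2 ,
\]
where $C$ is an absolute constant.
\end{alphthm}

The polynomial dependence on $d$ is standard. It follows from the case
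$d\sim1$ by cutting the supports into squares of side $d^{O(1)}$ and making a
linear change of variables.

\begin{prop}\label{broad}
Given $\kappa>0$ and $0<\epsilon<1/3$, there is an $\eta>0$ such that the
following holds for large $N$. Let $X$ be an $\alpha$-set with $|X|=N$, let
$\|f\|_q\le1$, and suppose that $|Ef|\ge N^{-1/3-\eta}$ on $X$. Let $K$ be
dyadic with $N^\kappa\le K\le N$. Then at least half of the points of $X$ lie
in $K^{C_0}$-cubes $B$ that admit a family $\mathcal G_B$ of $K^{-1}$-squares
with
\begin{equation}\label{mass}
m_B:=\sum_{\vartheta\in\mathcal G_B}\mathcal E(B,\vartheta)
\ge N^{-\epsilon}\Big(\frac{|X\cap B|}{N}\Big)^{2/3}
\end{equation}
and
\begin{equation}\label{spread}
\sum_{\vartheta\in\mathcal G_B,\ \omega_\vartheta\in\Sigma}\mathcal E(B,\vartheta)
\le N^\epsilon\theta^\nu m_B
\qquad\text{for every $\theta$-strip $\Sigma$ with $\theta\ge1/K$.}
\end{equation}
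\end{prop}

\begin{proof}
Let $\gamma_0=\min(\epsilon,\kappa)/2$. Choose $\gamma_1>0$ small in terms of
$\gamma_0,\nu,C_0$, and then $\eta$ small in terms of $\gamma_1\nu$. Take
dyadic numbers $\theta_0\sim N^{-\gamma_0}$ and $K_1\sim N^{\gamma_1}$, and put
$\lambda=N^{-1/3-\eta}$.

\emph{Removing heavy strips.} Fix $B$ and start with all the $K^{-1}$-squares
in $[0,1)^2$. Their total energy in $B$ is at most $1$. Suppose that the
current total energy $m$ exceeds $1/N$, and that for some dyadic
$\theta\in[1/K,\theta_0]$ the current squares with centers in some
$\theta$-strip carry more than $\theta^\nu m$. Then we record this strip and
delete every square that lies in a $\theta$-square meeting it. We continue for
as long as possible. Let $\mathcal G_B$ be the remaining family and $G_B$ its
union.

If $m_B>1/N$, then \eqref{spread} holds. For $\theta\le\theta_0$ this follows
from the stopping rule, and for $\theta>\theta_0$ it is trivial. In
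particular, \eqref{mass} implies \eqref{spread}.

Each step at width $\theta$ multiplies the energy by at most $1-\theta^\nu$.
So there are $O(\theta^{-\nu}\log N)$ recorded strips of width $\theta$. List
all the recorded strips by decreasing width. To a strip of width $\theta$,
assign the $\theta$-squares that meet it and are not yet covered. This
partitions $[0,1)^2\setminus G_B$ into sets of the kind allowed in Proposition
\ref{strips}, with $1/\theta$ in place of $K$. We add empty sets so that the
number of sets of each width does not depend on $B$. Each
$\theta^{-C_0}$-cube lies in a single $B$, so for $\|g\|_q\le1$ we obtain
\begin{equation}\label{removed}
\Big(\sum_{x\in X}|E(g-g1_{G_{B(x)}})(x)|^3\Big)^{1/3}
\lesssim N^\eta\sum_{\theta\le\theta_0}\theta^{-\nu}\theta^{2\nu}
\lesssim N^\eta\theta_0^\nu .
\end{equation}

\emph{Discarding two exceptional sets.} Let $Q$ be a $K_1^{C_0}$-cube that
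meets $X$. Call a $K_1^{-1}$-square $\tau$ significant for $Q$ if
$|Ef_\tau(x)|\ge\lambda/(2K_1^2)$ for some $x\in X\cap Q$. The sum of the
$Ef_\tau$ over the significant squares has modulus at least $\lambda/2$ on
$X\cap Q$. Call $Q$ narrow if the centers of the significant squares lie in a
$(C/K_1)$-strip, where $C$ is a large constant. Such a strip is a union of
$O(1)$ strips of width $1/K_1$. By Proposition \ref{strips} and Chebyshev's
inequality, the narrow cubes contain
\[
\lesssim\lambda^{-3}N^{3\eta}K_1^{-6\nu}=o(N)
\]
points of $X$.

Call $Q$ bad if $|E(f_\tau-f_\tau1_{G_{B(x)}})(x)|\ge\lambda/(4K_1^2)$ for some
$\tau$ and some $x\in X\cap Q$. By \eqref{removed}, the bad cubes contain
\[
\lesssim K_1^{3C_0+8}\lambda^{-3}N^{3\eta}\theta_0^{3\nu}=o(N)
\]
points of $X$. Call the remaining cubes good.

\emph{Counting good cubes.} Let $Q\subset B$ be good. Among the points
$\nabla h(\omega_\tau)$ with $\tau$ significant, take two that are farthest
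apart. Since $Q$ is not narrow, a third one is at distance more than $C/K_1$
from the line through them. If $C$ is large, the doubles of the corresponding
squares $\tau_1,\tau_2,\tau_3$ satisfy the hypothesis of Theorem \ref{tri} with
$d\gtrsim K_1^{-2}$. Since $Q$ is not bad,
\[
\sup_Q|E(f_{\tau_i}1_{G_B})|\ge\lambda/(4K_1^2),\qquad i=1,2,3 .
\]

We now localize to $B$. Let $r=K^{C_0}$ be its side and $(c',c_3)$ its center.
Define $g_\tau^\flat\in L^2(\R^2)$ by
\[
Eg_\tau^\flat(y,c_3)=E(f_\tau1_{G_B})(y,c_3)\,1_{\{|y-c'|\le C'r\}},
\]
where $C'$ is large, and let $g_\tau=\chi_\tau g_\tau^\flat$. By Lemma
\ref{energy}(i), $\|g_\tau\|_2^2\lesssim m_B$. Integration by parts gives
$|E\chi_\tau(y,t)|\lesssim_M(K_1/|y|)^M$ for $|t|\le r$ and $|y|\ge C'r/2$.
Since $f_\tau=\chi_\tau f_\tau$, it follows that
$Eg_\tau=E(f_\tau1_{G_B})+O(N^{-100})$ on $B$.

The function $Eg_\tau$ has spectrum in a bounded set. So, for every $x\in Q$,
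\[
\sup_Q|Eg_\tau|\lesssim\int|Eg_\tau(x+z)|(1+|z|/K_1^{C_0})^{-10}dz .
\]
Multiply three such inequalities, integrate over $x\in Q$, and sum over the
good cubes $Q\subset B$. Then apply Theorem \ref{tri} for each triple of
squares and each triple of translations. We find that the number of points of
$X$ in good cubes inside $B$ is at most
\[
K_1^{O(C_0)}N^\eta\lambda^{-3}m_B^{3/2}\le N^{1+\epsilon}m_B^{3/2}.
\]
If \eqref{mass} fails for $B$, this is at most $N^{-\epsilon/2}|X\cap B|$.
Altogether, only $o(N)$ points of $X$ lie in cubes for which \eqref{mass}
fails.
\end{proof}

\section{Entropy estimates}

In this section we suppose that Theorem \ref{discrete} is false. Then there is
a sequence of $\alpha$-sets $X$ and functions $f$ such that
\begin{equation}\label{contra}
N=|X|\to\infty,\qquad\|f\|_q=1,\qquad|Ef|\ge N^{-1/3-o(1)}\ \text{ on }X .
\end{equation}
All terms $o(1)$ refer to this sequence.

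\begin{lemma}\label{profile}
We may assume that there is a function $F:[0,\infty)\to[0,1]$ with
\[
F(s)\le\alpha s,\qquad 0\le F(s')-F(s)\le3(s'-s)\quad(s\le s'),
\]
such that every dyadic cube of side $N^s$ that meets $X$ contains
$N^{F(s)+o(1)}$ points of $X$, uniformly for bounded $s$.
\end{lemma}

\begin{proof}
Let $n=\lfloor(\log N)^{1/3}\rfloor$, and let $\rho\sim N^{1/n}$ be dyadic. For
$j=1,\dots,n^2$ in turn, delete whole $\rho^j$-cubes so that the surviving
non-empty ones contain the same number of points up to a factor $2$. By
pigeonholing we can keep a proportion $(C\log N)^{-n^2}=N^{-o(1)}$ of $X$.
After renaming $X$ and $N$, \eqref{contra} still holds. The counts at
consecutive scales differ by a factor $O(\rho^3)=N^{o(1)}$, which also
controls the scales in between. The Arzel\`a--Ascoli theorem provides $F$
along a subsequence.
\end{proof}

Fix positive integers $J,k,s_1$ with $2k\le J$ and $C_0k<Js_1$. The terms
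$o(1)$ and $O(1)$ may depend on them. Let $L$ be dyadic with
$N^{1/J}\le L<2N^{1/J}$, and put
\[
K=L^k,\qquad j_0=C_0k,\qquad j_1=Js_1 .
\]
For each fixed $\epsilon$, Proposition \ref{broad} applies far enough along
the sequence. So we may use it with $\epsilon=o(1)$.

Choose $x$ uniformly among the points of $X$ that lie in the cubes given by
that proposition. Let $B_j$ be the $L^j$-cube containing $x$. Given $x$,
choose $\vartheta\in\mathcal G_{B_{j_0}}$ with probability
$\mathcal E(B_{j_0},\vartheta)/m_{B_{j_0}}$. Let $\tau$ be the $L^{-1}$-square
containing $\vartheta$. Averaging \eqref{spread}, we get
\begin{equation}\label{frost}
\PP(\omega_\vartheta\in\Sigma\mid B_j)\le N^{o(1)}\theta^\nu
\end{equation}
for $j\ge j_0$ and all $\theta$-strips $\Sigma$ with $\theta\ge1/K$. The same
bound holds for $\omega_\tau$ when $\theta\ge1/L$.

We write $\Ent$ for Shannon entropy. The variable $B_j$ takes at most
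$N^{1-F(j/J)+o(1)}$ values, each with probability at most
$N^{F(j/J)-1+o(1)}$. Hence
\begin{equation}\label{HB}
\Ent(B_j)=(1-F(j/J)+o(1))\log N .
\end{equation}
For $j_0\le i<j\le i+k$, define
\[
\Delta(i,j)=\Ent(B_i\mid B_j,\vartheta,\pi_\vartheta B_i),
\]
where the projection is taken inside $B_j$. This measures how many cubes $B_i$
lie along a typical ray. The next lemma says that the rays must pass through
many cubes, since there is not enough energy otherwise.

\begin{lemma}\label{chain}
If $j_0=i_0<i_1<\dots<i_m=j_1$ and $i_l-i_{l-1}\le k$ for all $l$, then
\[
\frac{1-F(j_0/J)}3\le\frac1{\log N}\sum_{l=1}^m\Delta(i_{l-1},i_l)
+F(2s_1+4)-F(s_1)+o(1).
\]
\end{lemma}

\begin{proof}
Put $\Phi_j=\EE\log\mathcal E(B_j,\vartheta)+\Ent(B_j,\vartheta)$. By the
definition of $\vartheta$, \eqref{mass}, and \eqref{HB},
\[
\Phi_{j_0}=\EE\log m_{B_{j_0}}+\Ent(B_{j_0})
\ge\Big(\frac{1-F(j_0/J)}3-o(1)\Big)\log N .
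\]
For a discrete random variable $y$ and a non-negative function $a$, Jensen's
inequality gives $\EE\log a(y)+\Ent(y)\le\log\sum_ya(y)$. We apply this to
$y=\pi_\vartheta B_i$, conditionally on $(B_j,\vartheta)$. By Lemma
\ref{energy}(ii),
\[
\EE\log\mathcal E(B_i,\vartheta)+\Ent(\pi_\vartheta B_i\mid B_j,\vartheta)
\le\EE\log\mathcal E(B_j,\vartheta)+O(1).
\]
By the chain rule, this says that $\Phi_i\le\Phi_j+\Delta(i,j)+O(1)$.

Let $j_2=2j_1+4J$, so that $L^{j_2}\ge N^3L^{2j_1}$. Split the
$L^{j_2}$-cubes $B'$ into eight classes by parity. Lemma \ref{energy}(iii)
then gives
\[
\sum_\vartheta\sum_{B'}\max_B\mathcal E(B,\vartheta)\lesssim\|f\|_2^2\le1,
\]
where $B$ runs over the $L^{j_1}$-cubes in $B'$ that meet $X$. Jensen's
inequality for $y=(B_{j_2},\vartheta)$ now yields
$\Phi_{j_1}\le\Ent(B_{j_1}\mid B_{j_2})+O(1)$. We add these inequalities and
use \eqref{HB}.
\end{proof}

We now prove three upper bounds for $\Delta$. Put
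\[
h_j=\Ent(B_j\mid B_{j+1}),\qquad
I_j=\Ent(\tau\mid B_{j+1})-\Ent(\tau\mid B_j)\ge0 .
\]
Thus $I_j$ is the mutual information of $\tau$ and $B_j$ given $B_{j+1}$. By
telescoping,
\begin{equation}\label{info}
\sum_{j\ge j_0}I_j\le\Ent(\tau)\le2\log L .
\end{equation}
Given $B_{j+1}$, $\vartheta$, and $\pi_\vartheta B_j$, there are $O(1)$
possibilities for $\pi_\tau B_j$. Therefore
\[
\Delta(j,j+1)\le\Delta_j+O(1),\qquad\text{where }
\Delta_j=\Ent(B_j\mid B_{j+1},\tau,\pi_\tau B_j).
\]

\begin{lemma}\label{LW}
For $j_0\le j<j_1$ we have $\Delta_j\le h_j/3+I_j+o(\log N)$.
\end{lemma}

\begin{proof}
All entropies in this proof are conditional on $B_{j+1}$. Let
$\vec\tau=(\tau_1,\tau_2,\tau_3)$ consist of copies of $\tau$ that are
independent given $B_j$. Then $\Ent(B_j\mid\vec\tau)\ge h_j-3I_j$.

Put $v_i=v(\omega_{\tau_i})$ and $d=\max(|\det(v_1,v_2,v_3)|,1/L)$. The
modulus of the determinant is $|v_1-v_2|$ times the distance from $v_3$ to the
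line through $v_1$ and $v_2$. By \eqref{frost},
$\PP(d\le N^{-\epsilon})\to0$ for each fixed $\epsilon>0$. Hence
$\EE\log(1/d)=o(\log N)$.

Fix $\vec\tau$ with $d>1/L$. Write the vector from the center of $B_{j+1}$ to
the center of $B_j$ as $L^j\sum_ia_iv_i$, and let $n_i=\lfloor a_i\rfloor$.
The triple $(n_1,n_2,n_3)$ determines $B_j$ up to $O(1)$ choices. The square
$\pi_{\tau_1}B_j$ determines $(n_2,n_3)$ up to $O(d^{-2})$ choices, and
similarly for the other indices. The entropy form of the Loomis--Whitney
inequality is
\[
2\Ent(n_1,n_2,n_3)\le\Ent(n_2,n_3)+\Ent(n_1,n_3)+\Ent(n_1,n_2).
\]
When $d=1/L$, we use instead that $B_j$ takes at most $L^3$ values. Averaging
over $\vec\tau$, we get
\[
2(h_j-3I_j)\le\sum_{i=1}^3\Ent(\pi_{\tau_i}B_j\mid\vec\tau)+6\,\EE\log(1/d)+O(1).
\]
Each term of the sum is at most $\Ent(\pi_\tau B_j\mid\tau)=h_j-I_j-\Delta_j$.
The lemma follows.
\end{proof}

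The next result is the case of projections from $\R^3$ to planes in He's
theorem. We write $\mathcal N_\delta$ for the $\delta$-covering number.

\begin{alphthm}[{He \cite[Theorem 1]{He}}]\label{he}
Given $0<t<3$ and $\kappa>0$, the following holds for all sufficiently small
$\epsilon>0$, and then for all sufficiently small $\delta$. Let
$A\subset B(0,1)\subset\R^3$, and let $\mu$ be a probability measure on
$\mathbb S^2$. Suppose that
$\delta^{-t+\epsilon}\le\mathcal N_\delta(A)\le\delta^{-t-\epsilon}$, and that
\[
\mathcal N_\delta(A\cap B(y,\rho))\le\delta^{-\epsilon}\rho^\kappa\mathcal N_\delta(A),
\qquad\mu\{u:|u\cdot w|\le\rho\}\le\delta^{-\epsilon}\rho^\kappa
\]
for all $\rho\ge\delta$, $y\in\R^3$, and $w\in\mathbb S^2$. Then, outside a
set of $u$ of $\mu$-measure at most $\delta^\epsilon$, every $A'\subset A$ with
$\mathcal N_\delta(A')\ge\delta^\epsilon\mathcal N_\delta(A)$ satisfies
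\[
\mathcal N_\delta(\operatorname{proj}_{u^\perp}A')\ge\delta^{-2t/3-\epsilon}.
\]
\end{alphthm}

\begin{lemma}\label{gain}
For each $0<t<3$ there is an $\epsilon_0=\epsilon_0(t,\nu)\in(0,1)$ with the
following property. If $j_0\le j<j_1$ and
\begin{equation}\label{linear}
|F(s)-F(j/J)-t(s-j/J)|\le\epsilon_0/J\qquad\text{for }j/J\le s\le(j+1)/J,
\end{equation}
then $\Delta_j\le h_j/3-\epsilon_0\log L+I_j/\epsilon_0+o(\log N)$.
\end{lemma}

\begin{proof}
Take $\epsilon\le t/2$ as in Theorem \ref{he} with $\kappa=\min(t,\nu)$. Put
$\epsilon_0=\epsilon/10$ and $\delta=1/L$. Fix $B_{j+1}$, and let $A$ be the
set of $L^j$-cubes in it that meet $X$. After rescaling $B_{j+1}$ to the unit
cube centered at $0$, we identify $A$ with the $\delta$-separated set of
centers. By Lemma \ref{profile} and \eqref{linear}, for large $N$,
\[
L^{t-2\epsilon_0}\le|A|\le L^{t+2\epsilon_0},\qquad
|A\cap B(y,\rho)|\le L^{3\epsilon_0}\rho^t|A|\quad(\rho\ge\delta).
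\]
Let $\mu$ be the law of $v(\omega_\tau)/|v(\omega_\tau)|$ given $B_{j+1}$. By
\eqref{frost}, Theorem \ref{he} applies to $A$ and $\mu$.

The fiber of a pair $(B,\tau)$, $B\in A$, is the set of $\tilde B\in A$ with
$\pi_\tau\tilde B=\pi_\tau B$. It has $O(L)$ elements. Call the pair heavy if
its fiber has more than $L^{t/3-5\epsilon_0}$ elements. For fixed $\tau$, the
heavy cubes lie in at most $L^{2t/3+7\epsilon_0}$ fibers. So their projection
along $v(\omega_\tau)$ has covering number less than
$\delta^{-2t/3-\epsilon}$.

Let $\mathbb Q$ be the law on triples $(B_{j+1},B_j,\tau)$ under which
$(B_{j+1},\tau)$ has its true distribution, while $B_j$, given both, is uniform
on $A$. Theorem \ref{he} shows that
$\mathbb Q(\text{heavy})\lesssim\delta^\epsilon$. So this probability is at
most $L^{-5\epsilon_0}$ for large $N$. The relative entropy of the true law
$\PP$ with respect to $\mathbb Q$ is
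\[
\EE\log|A|-h_j+I_j=I_j+o(\log N).
\]
By the log-sum inequality, it is at least
$\PP(\text{heavy})\log(1/\mathbb Q(\text{heavy}))-\log2$. Thus
\[
\PP(\text{heavy})\log L\le I_j/(5\epsilon_0)+o(\log N).
\]
Finally, $\Delta_j$ is at most the expected logarithm of the size of the
fiber, so
\[
\Delta_j\le(t/3-5\epsilon_0)\log L+\PP(\text{heavy})\log L+O(1).
\]
By \eqref{HB} and \eqref{linear}, $t\log L\le h_j+\epsilon_0\log L+o(\log N)$.
This completes the proof.
\end{proof}

\begin{lemma}\label{bush}
Let $j_0\le i<j\le i+k$, and put $a=i/J$ and $b=j/J$. Then
\[
\Delta(i,j)\le\Big(\max_{a\le s\le b}\big[F(s)-F(a)-\nu(s-a)\big]+o(1)\Big)\log N .
\]
\end{lemma}

\begin{proof}
Fix $B_i$. Let $\tilde B\subset B_j$ be another $L^i$-cube that meets $X$, and
suppose that the two centers are at distance $\sim dL^i$, where
$d=N^{s-a}\le L^{j-i}\le K$ is dyadic. By Lemma \ref{profile}, there are at
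most $N^{F(s)-F(a)+o(1)}$ such cubes. If
$\pi_\vartheta\tilde B=\pi_\vartheta B_i$, then $\nabla h(\omega_\vartheta)$
lies in a disc of radius $O(1/d)$ that is determined by the two cubes. By
\eqref{frost}, this has probability at most $N^{o(1)}d^{-\nu}$. Summing over
$\tilde B$ and $d$, and counting $B_i$ itself, we bound the expected size of
the fiber of $\pi_\vartheta$ through $B_i$ by
\[
N^{o(1)}\max_{a\le s\le b}N^{F(s)-F(a)-\nu(s-a)} .
\]
The entropy $\Delta(i,j)$ is at most the expected logarithm of this size, so
Jensen's inequality gives the result.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{discrete}]
Suppose that the theorem is false, and let $F$ be as in Lemma \ref{profile}.
Note that $F$ was chosen before $J$, $k$, and $s_1$. Assume that there are
constants $g\ge0$ and $C$ with the following property: for arbitrarily large
$J$ and $s_1$, we can choose $k$ and a partition as in Lemma \ref{chain} so
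that
\begin{equation}\label{goal}
\frac1{\log N}\sum_l\Delta(i_{l-1},i_l)
\le\frac{F(s_1)-F(j_0/J)}3-g+\frac CJ+o(1).
\end{equation}
Letting $N\to\infty$ in Lemma \ref{chain}, we get
\[
\frac{1-F(s_1)}3+g\le\frac CJ+F(2s_1+4)-F(s_1).
\]
The function $F$ increases to a limit $F(\infty)\le1$. Letting
$J,s_1\to\infty$, we conclude that $F(\infty)=1$ and $g=0$.

Take $k=1$ and the partition into steps of length one. By Lemma \ref{LW},
\eqref{HB}, and \eqref{info}, the bound \eqref{goal} holds with $g=0$ and
$C=2$. Hence $F(\infty)=1$. We now reach a contradiction by proving
\eqref{goal} with some $g>0$. Recall that $F$ is Lipschitz and that
$0\le F'\le3$ almost everywhere.

\emph{Case 1: $0<F'<3$ on a set of positive measure.} Let $s_*>0$ be a
Lebesgue point of $F'$ with $t=F'(s_*)\in(0,3)$, and let $\epsilon_0$ be given
by Lemma \ref{gain}. The set
\[
V=\{s\in(s_*/2,2s_*):|F'(s)-t|\le\epsilon_0/2\}
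\]
has positive measure $|V|$. By the Lebesgue density theorem, for large $J$ at
least $J|V|/2$ of the intervals $[j/J,(j+1)/J]$ have all but a proportion
$\epsilon_0/6$ of their length in $V$. These intervals satisfy \eqref{linear}.
Take $k=1$. Then they also satisfy $j_0\le j<j_1$ once $J$ and $s_1$ are large.
We use Lemma \ref{gain} for these $j$ and Lemma \ref{LW} for the others. By
\eqref{info}, we obtain \eqref{goal} with $g=\epsilon_0|V|/2$ and
$C=2/\epsilon_0$.

\emph{Case 2: $F'\in\{0,3\}$ almost everywhere.} We have
$F(1/3)\le\alpha/3<1$. So there is an $s_*\in(0,1/3)$ with $F'(s_*)=0$ and
$F(s_*)<1$. Since $F(\infty)=1$, there is a largest $s^*$ with
$F(s^*)=F(s_*)$. If $s^*=s_*$, let $a=s_*$ and take $b$ slightly larger than
$a$. If $s^*>s_*$, take $a$ slightly smaller than $s^*$ and let
$b=s^*+\nu(s^*-a)/3$. In both cases $F(b)>F(a)$, and
$F(s)-F(a)\le\nu(s-a)$ on $[a,b]$. We can also arrange that
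$b-a<\min(a/C_0,1/2)$. In particular,
\[
g:=\frac{F(b)-F(a)}3-\max_{a\le s\le b}\big[F(s)-F(a)-\nu(s-a)\big]>0 .
\]
The bound on $b-a$ and the inequality $g>0$ survive a small perturbation, so
we may assume that $a$ and $b$ are rational. Let $J$ be a large multiple of
their denominators, let $k=(b-a)J$, and let $s_1>b$. Then $j_0\le aJ$. Use the
partition with one step from $aJ$ to $bJ$ and all other steps of length one.
Lemma \ref{bush} for the long step and Lemma \ref{LW} for the others give
\eqref{goal} with this $g$ and $C=2$.

Both cases are impossible, and Theorem \ref{discrete} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c$ be as in Theorem \ref{discrete}. We may assume that $c<1/6$, so that
$p_0=(1/3+c)^{-1}$ lies in $(2,3)$. Suppose $\|f\|_q=1$, and let
\[
U=\{x\in B(0,R):|Ef(x)|>\lambda\}.
\]
We pass from $U$ to an $\alpha$-set by the usual discrete Frostman argument.
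Let $X\subset U$ be an $\alpha$-set that is maximal under inclusion. By
Theorem \ref{discrete}, $|X|\lesssim\lambda^{-p_0}$.

Every $x\in U$ lies in an $r$-cube $Q$ with $r\ge1$ and
$r^\alpha\le2|X\cap Q|$. For $x\in X$ we take a unit cube. For $x\notin X$,
maximality gives a cube $Q\ni x$ with $|X\cap Q|+1>r^\alpha\ge1$, and this
cube has the required property. The maximal cubes with this property are
disjoint and cover $U$. Therefore
\[
\int_UH\,dx\lesssim A_\alpha(H)|X|\lesssim A_\alpha(H)\lambda^{-p_0}.
\]
We let $R\to\infty$ and integrate over $0<\lambda\le1$, recalling that
$|Ef|\le1$. This gives
\[
\int_{\R^3}|Ef|^pH\,dx\lesssim A_\alpha(H)\|f\|_q^p\qquad(p>p_0).
\]
For $q=2$ this is part (i).

For $q=3$, normalize $A_\alpha(H)=1$ and fix $p_1\in(p_0,3)$. We interpolate
the bound from $L^3$ to $L^{p_1}(H\,dx)$ with the trivial bound from $L^1$ to
$L^\infty$. The segment from $(1/3,1/p_1)$ to $(1,0)$ crosses the diagonal at
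a point $(1/p,1/p)$ with $p<3$. This proves part (ii).
\end{proof}

\end{document}
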